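\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\Large\bf Analog to Digital Conversion}
\vspace{2mm}
\centerline{\Large\bf with Unknown Nonlinear Dynamics}

\vspace{10mm}

{\it
An algorithmic analog/digital converter records the itinerary of its input
under a chaotic map. We show that the input can be recovered even if the map
is nonlinear and unknown and the partition point varies arbitrarily within a
small interval. The converter is calibrated with $N$ well spread test signals
of unknown values and two voltage dividers of unknown ratios. For maps with
$r$ bounded derivatives and slope at least $s>\sqrt2$, the worst-case error
of an $L$-digit conversion is then $O(N^{-r}+s^{-L})$. For analytic maps,
$\exp(-cN)$ replaces $N^{-r}$. We prove that these rates are optimal up to
constants, even among calibration procedures which have exact reference
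signals. For polynomial maps of degree $d$, a number of test signals
proportional to $d$ gives the error $O(s^{-L})$.
}

\vspace{10mm}

$PACS$ $no.: 05.45.-a$.

\vspace{1cm}

A measured number can be trusted only as far as the instrument is understood.
This is a serious restriction for algorithmic analog/digital (A/D) converters,
which pass a signal many times through one amplifying stage and record one
digit at each passage. The digits form the itinerary of the input under an
expanding map, ideally the Bernoulli shift or the tent map \cite{Ke95}. To
turn them into a number one has to know this map, and a real amplifier never
follows its design exactly. In this paper we determine how accurately such a
converter can work when its map has to be inferred from its own digits.

Kapitaniak, \.Zyczkowski, Feudel and Grebogi \cite{KZFG} described these
converters by symbolic dynamics and named four imperfections:

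\begin{description}
\item[(i)] The slope differs from its nominal value.
\item[(ii)] The partition point is misplaced.
\item[(iii)] The branches of the map are nonlinear.
\item[(iv)] The partition point is fuzzy.
\end{description}

\noindent
They analyzed the first two and proposed to convert several shifted copies of
the input and keep the median. In their numerical tests this makes large
errors of type {\bf (ii)} much rarer. The shifts have to be known as
accurately as the desired result, and {\bf (iii)} and {\bf (iv)} were left
untreated.

Since then, the case of linear branches has become well understood. The
$\beta$-encoder of Daubechies, DeVore, G\"unt\"urk and Vaishampayan
\cite{DDGV} uses a known slope $\beta<2$ and reaches the error
$O(\beta^{-L})$ in $L$ cycles despite {\bf (ii)} and {\bf (iv)}. An unknown
slope can be recovered, in a suitable range, from the itineraries of $x$ and
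$1-x$ \cite{DY} or of $x$ and $-x$ \cite{Ward}. The golden ratio encoder
\cite{GRE} replaces the amplifier by exact adders. All these results rest on a
linear recursion and do not cover {\bf (iii)}.

Nonlinearity has been treated in circuit design, by fitting models of the
distortion. Existing methods force comparator decisions \cite{KLB}, estimate
low-order polynomial terms \cite{poly}, or convert an unknown signal twice,
the second time with an offset \cite{SEIR}. Closest to our scheme is the
method of Wagner {\it et al.} \cite{HEC}, in which the second copy is scaled
by a voltage divider whose ratio may be inaccurate. Readings related by an
unknown gain are also used to calibrate cameras, where they are known to leave
ambiguities \cite{GN}. We borrow the overlap of the branches from
\cite{DDGV,KLB}, the forced decision from \cite{KLB} and the divider from
\cite{HEC}. To our knowledge, none of these works bounds the worst-case error
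for a general unknown nonlinear map, or shows what accuracy is the best
possible. We therefore ask: How precise can a conversion be if all four
imperfections are present and no parameter of the circuit is known exactly?

To describe the converter, we fix constants $\varepsilon>0$, $M>0$ and
$\sqrt2<s<S$ with $s<2/(1+10\varepsilon)$. In particular $s<2$ and
$\varepsilon<1/24$. Let $I=[0,1]$, $I^+=[-\varepsilon,1+\varepsilon]$ and
$$
W_0=[-\varepsilon,\tfrac12+4\varepsilon],\qquad
W_1=[\tfrac12-4\varepsilon,1+\varepsilon].
$$
A {\sl converter} $G$ is a pair of $C^2$ maps $G_a:W_a\to I$, $a=0,1$, with
\begin{equation}
s\le |G_a'|\le S,\qquad |G_a''|\le M .
\label{bounds}
\end{equation}
A {\sl run} with the input $x_1\in I^+$ generates the digits $a_k$ by
\begin{equation}
a_k=\begin{cases}0,& x_k\le\theta_k,\\ 1,& x_k>\theta_k,\end{cases}
\qquad x_{k+1}=G_{a_k}(x_k).
\label{run}
\end{equation}
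In normal operation, all we know about the partition points is that
$|\theta_k-\frac12|<\varepsilon$. They may change at every cycle in the least
favorable way. During calibration the nominal value $\frac12$ can be moved to
$\frac12\pm3\varepsilon$, with the same tolerance $\varepsilon$. In all cases
$x_k\in W_{a_k}$, so the run is well defined.

The simplest examples are the linear converters
\begin{equation}
G_0(x)=\tfrac12+\lambda\left(x-\tfrac14-\tfrac32\varepsilon\right),\qquad
G_1(x)=\tfrac12\pm\lambda\left(x-\tfrac34+\tfrac32\varepsilon\right),
\label{linear}
\end{equation}
with $s\le\lambda<\min\{S,2/(1+10\varepsilon)\}$. As $\varepsilon\to0$ and
$\lambda\to2$, they tend to the Bernoulli shift (upper sign) and the tent map
(lower sign). Note that in Eq.~(\ref{run}), as in \cite{DDGV}, the recorded
digit also selects the branch. In the analysis of {\bf (ii)} in \cite{KZFG}
the map is exact and only the reading is displaced.

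We assume that $G$ is known only to belong to one of three classes. In the
{\sl smooth class}, $G_a\in C^r$ for an integer $r\ge2$, and
$|G_a^{(j)}|\le M$ for $2\le j\le r$. In the {\sl analytic class}, $G_a$ is
holomorphic and bounded by $B$ in the complex $\rho$-neighborhood of $W_a$,
where $\rho>0$ and $B>1+2\rho$. In the {\sl polynomial class}, $G_a$ has degree
at most $d$. The bounds (\ref{bounds}) hold in every class.

Given a trial converter $H$, we continue its branches beyond $W_a$ by their
tangent lines. Then $H_a$ is a bijection of $\mathbb R$ with
$s\le|H_a'|\le S$, and $H_a'$ has Lipschitz constant $M$. An itinerary
${\bf a}=a_1\dots a_L$ is decoded as
\begin{equation}
Y_H({\bf a})=H_{a_1}^{-1}\circ\dots\circ H_{a_L}^{-1}(\tfrac12).
\label{decode}
\end{equation}
For $H=G$ we have $|Y_G({\bf a})-x_1|\le s^{-L}/2$, since $x_{L+1}\in I$ and
each inverse branch contracts by $1/s$. The problem is to find a good $H$.

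Our {\sl correction scheme} replaces the known shifts of \cite{KZFG} by two
passive dividers. They connect the signal to the ground $0$ and to the full
scale level $1$, which together define the unit of measurement, and act as
\begin{equation}
T_i(z)=i+\alpha_i(z-i),\qquad i=0,1,
\label{div}
\end{equation}
with unknown ratios $\alpha_i\in[\frac58,\frac78]$. We apply $N$ test signals
from $I^+$. Their values are also unknown. We require only that every closed
subinterval of $I^+$ of length $g$ contains one of them, so that a crude ramp
gives $g=O(1/N)$. The dividers may be slightly imperfect: for the test signal
$z$, the output $w_i$ lies between $z$ and $i$ and obeys
$|w_i-T_i(z)|\le\sigma$, where $0\le\sigma\le g/8$.

For each test signal $z$ we make four runs of $L$ cycles. Two have the input
$z$, with the nominal value of the first partition point moved to
$\frac12\pm3\varepsilon$ and all later ones normal. They give the itineraries
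${\bf a}^{\pm}$. The other two are normal runs with the inputs $w_0,w_1$, and
give ${\bf a}^{(0)},{\bf a}^{(1)}$. We then choose any $H$ in the class of
$G$, and any dividers $\hat T_i$ with ratios
$\hat\alpha_i\in[\frac58,\frac78]$, such that
\begin{equation}
\left|Y_H({\bf a}^{(i)})-\hat T_i\big(Y_H({\bf a}^{\pm})\big)\right|
\le 2s^{-L}+\sigma
\label{fit}
\end{equation}
for all test signals, both $i$ and both signs. These conditions involve only
the recorded digits. They have a solution, because the true converter and the
true ratios satisfy them with $s^{-L}$ to spare.

\medskip\noindent
{\bf Theorem 1.} {\it There are positive constants $g_0,c,C$ with the following
property. Let $g\le g_0$, or $g\le g_0/d$ in the polynomial class, and let $H$
be any solution of {\rm(\ref{fit})}. Then every itinerary ${\bf a}$ of length
$L$ which $G$ can produce in normal operation from an input $x\in I$ satisfies
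\begin{equation}
|Y_H({\bf a})-x|\le C\,(s^{-L}+\sigma+R),\qquad
R=\begin{cases}
g^{r}&\text{in the smooth class},\\
\exp(-c/g)&\text{in the analytic class},\\
0&\text{in the polynomial class}.
\end{cases}
\label{main}
\end{equation}
The constants depend only on $\varepsilon,s,S,M$ and, in the first two
classes, on $r$ or on $\rho,B$.}
\medskip

The difficulty is that the decoding error is neither smooth nor single-valued
as a function of $x$, so it cannot simply be interpolated between the test
signals. We first control its oscillations, then show that the dividers force
it to be small, and only at the end use the smoothness of the branches.

To set up the proof, let
$$
D_0=[0,\tfrac12+\varepsilon],\qquad D_1=[\tfrac12-\varepsilon,1],\qquad
F=D_0\cap D_1 .
$$
An infinite orbit $x_{k+1}=G_{a_k}(x_k)$ is called {\sl legal} if
$x_k\in D_{a_k}$ for all $k$. We prolong every run indefinitely with normal
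partition points. It is then legal from the second step on, and it is legal
from the start if $x_1\in D_{a_1}$.

Since $H_a(\frac12)\in I$, the contraction $H_a^{-1}$ moves $\frac12$ by at
most $1/(2s)$. It therefore maps the interval of radius $1/(2s-2)<2$ about
$\frac12$ into itself. Hence (\ref{decode}) converges as $L\to\infty$, and the
limit differs from the $L$-digit value by at most $2s^{-L}$. The {\sl error}
$e$ of an orbit is this limit minus $x_1$. We put $\Delta_a=H_a-G_a$ and
$$
\eta=\sup_{\rm legal}|e|<\infty,\quad
\mu=\max_i|\hat\alpha_i-\alpha_i|,\quad
\Lambda=\max_a\max_{D_a}|\Delta_a'|,\quad
\nu=6s^{-L}+2\sigma .
$$
It suffices to prove that $\eta\le C(\nu+R)$.

Suppose an orbit starts at $x$ with the digit $a$ and has the error $e$. By
(\ref{decode}), the error $f$ of the same orbit with its first step removed is
\begin{equation}
f=\Delta_a(x)+H_a(x+e)-H_a(x).
\label{step}
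\end{equation}
Let $e^\pm$ and $e^{(i)}$ be the errors of the four prolonged runs of a test
signal $z$. Passing to infinite itineraries in (\ref{fit}) costs at most
$4s^{-L}$, and replacing $w_i$ by $T_i(z)$ costs $\sigma$. Thus
\begin{equation}
\left|e^{(i)}-\hat\alpha_ie^{\pm}+T_i(z)-\hat T_i(z)\right|\le\nu .
\label{fit2}
\end{equation}
Subtracting the inequalities for the two signs gives $|e^+-e^-|\le4\nu$.

To control the {\it oscillations of the error}, let $\Omega(t)$ be the
supremum of $|e-e'|$ over all pairs of legal orbits whose initial points
satisfy $|x-x'|\le t$. Suppose first that both orbits begin with the digit
$a$. By (\ref{step}),
\begin{align*}
f-f'={}&\big[H_a(x+e)-H_a(x+e')\big]+\Delta_a(x)-\Delta_a(x')\\
&+\int_0^{e'}\big[H_a'(x+u)-H_a'(x'+u)\big]\,du .
\end{align*}
The first bracket has modulus at least $s|e-e'|$. With $K=\Lambda+M\eta$ we
obtain
\begin{equation}
s\,|e-e'|\le|f-f'|+K|x-x'| .
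\label{same}
\end{equation}
The second points of the orbits are at most $St$ apart, so
$|e-e'|\le Kt+\Omega(St)/s$.

Suppose now that the orbit of $x$ begins with $0$ and that of $x'$ with $1$.
Assume $g\le2\varepsilon$ and $g\le t\le1/(14S)$. The segment between $x$ and
$x'$ meets $F$, so there is a test signal $z\in F$ within $2t$ of both points.
Its runs ${\bf a}^+$ and ${\bf a}^-$ are legal and begin with $0$ and $1$,
respectively. The point $z$ is at least $\frac12$ away from the outer end of
$W_a$, and $G_a$ expands this distance to at least $s/2$ inside $I$. Hence
$|G_a(z)-\frac12|\ge(s-1)/2>\frac15$, and $G_a(z)$ is more than $\frac17$ away
from $F$. Since $|G_0(x)-G_0(z)|\le2St\le\frac17$, the orbit of $x$ and the
run ${\bf a}^+$ also share their second digit. Using (\ref{same}) twice, we
get
$$
|e-e^+|\le4SKt+s^{-2}\,\Omega(2S^2t).
$$
The same bound holds for $|e'-e^-|$, and $|e^+-e^-|\le4\nu$. Put $q=2/s^2$, so
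that $1/s<q<1$. The two cases together give
$$
\Omega(t)\le8SKt+4\nu+q\,\Omega(2S^2t).
$$
We iterate this $n$ times, starting from $t=g$, and use $\Omega\le2\eta$ at
the end. For $g\le\min\{2\varepsilon,(14S)^{-1}(2S^2)^{-n}\}$ the result is
\begin{equation}
\Omega(g)\le A_n(\Lambda+M\eta)\,g+\frac{4\nu}{1-q}+2q^n\eta,
\qquad A_n=8Sn(2S^2)^n .
\label{osc}
\end{equation}

Next we establish the {\it rigidity imposed by the dividers}. Let
$h:I\to\mathbb R$ be any bounded measurable function such that
\begin{equation}
|h(T_ix)-\hat T_ih(x)|\le\xi\qquad\text{for all }x\in I,\ i=0,1 .
\label{conj}
\end{equation}
We claim that
\begin{equation}
\mu\le640\,\xi,\qquad \sup_I|h(x)-x|\le5128\,\xi .
\label{rigid}
\end{equation}

The reason is that the two dividers fail to commute by a pure shift,
$$
T_1T_0=T_0T_1+v,\qquad v=(1-\alpha_0)(1-\alpha_1).
$$
The same holds for the $\hat T_i$, with a shift $\hat v\ge1/64$. Applying
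(\ref{conj}) twice gives $|h(T_iT_jx)-\hat T_i\hat T_jh(x)|\le2\xi$. On the
interval $J=T_0T_1(I)=[u_0,\alpha_0]$, where $u_0=\alpha_0(1-\alpha_1)$, it
follows that
\begin{equation}
|h(u+v)-h(u)-\hat v|\le4\xi,\qquad u\in J .
\label{sh1}
\end{equation}
Using (\ref{conj}) with $i=0$ at the points $u$ and $u+v$, we also get
\begin{equation}
|h(u+\alpha_0v)-h(u)-\hat\alpha_0\hat v|\le6\xi,\qquad u\in\alpha_0J .
\label{sh2}
\end{equation}
We have $[u_0,u_0+\alpha_0v]\subset J$, because $v\le\alpha_1$. We also have
$[u_0,u_0+v]\subset\alpha_0J$, because
$u_0+v=1-\alpha_1\le\frac38<\alpha_0^2$. Now
$$
\int_{u_0}^{u_0+\alpha_0v}[h(u+v)-h(u)]\,du
=\int_{u_0}^{u_0+v}[h(u+\alpha_0v)-h(u)]\,du ,
$$
since both sides are the same second difference of a primitive of $h$.
Inserting (\ref{sh1}) and (\ref{sh2}), we find
$v\hat v\,|\alpha_0-\hat\alpha_0|\le10v\xi$, and so
$|\alpha_0-\hat\alpha_0|\le640\xi$. Replacing $h(x)$ by $1-h(1-x)$ exchanges
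the dividers and gives the same bound for $\alpha_1$. With this bound,
(\ref{conj}) implies
$$
|h(T_ix)-T_ix|\le\tfrac78|h(x)-x|+641\xi .
$$
Since $T_0(I)\cup T_1(I)=I$, taking suprema completes the proof of
(\ref{rigid}).

We apply this to $h(x)=x+e(x)$, where $e(x)$ is the error of the orbit of $x$
with all $\theta_k=\frac12$. This function is bounded and measurable. Given
$x\in I$, take a test signal $z\in I$ with $|x-z|\le g$. At least one of its
runs ${\bf a}^\pm$ is legal. The run ${\bf a}^{(i)}$ is legal too, and
$|T_ix-w_i|\le\frac78g+\sigma\le g$. Comparing
$$
h(T_ix)-\hat T_ih(x)=e(T_ix)-\hat\alpha_ie(x)+T_i(x)-\hat T_i(x)
$$
term by term with (\ref{fit2}), we obtain (\ref{conj}) with
$\xi=\nu+2\Omega(g)+\mu g$. For $g\le1/1280$, the first bound in (\ref{rigid})
gives $\mu g\le\xi/2$, so that $\xi\le2\nu+4\Omega(g)$. Moreover
$\eta\le\sup|e(x)|+\Omega(g)$. Therefore
$\eta+\mu\le C_0(\nu+\Omega(g))$ with an absolute constant $C_0$.

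We now insert (\ref{osc}). Fix $n$ with $2C_0q^n\le\frac14$, and then take
$g_0$ so small that the conditions on $g$ above hold and
$C_0A_nMg_0\le\frac14$. The terms containing $\eta$ can be moved to the left,
which leaves
\begin{equation}
\eta+\mu\le CE,\qquad E=\nu+g\Lambda .
\label{stab}
\end{equation}

This estimate also bounds the {\it difference of the branches}. Every
$x\in D_a$ starts a legal orbit with the digit $a$, so (\ref{step}) gives
$|\Delta_a(x)|\le(1+S)\eta$. We can go slightly beyond $D_a$. Let
$U_a\subset W_a$ be the closed $\varepsilon$-neighborhood of $D_a$, and let
$z\in U_a$ be a test signal. Its run ${\bf a}^+$ (if $a=0$) or ${\bf a}^-$
(if $a=1$) begins with the digit $a$ and is legal afterwards. Choose $i=1$ if
$z\le\frac12$ and $i=0$ otherwise. Then $w_i\in I$, because $\varepsilon<1/24$
and $\sigma\le\varepsilon/4$. Hence $|e^{(i)}|\le\eta$, and (\ref{fit2}) gives
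$|e^\pm|\le\frac85(\nu+\eta+2\mu)$. By (\ref{step}),
$|\Delta_a(z)|\le\eta+S|e^\pm|$. Thus there is a constant $C_1\ge1$ such that
\begin{equation}
|\Delta_a|\le C_1E\quad\text{on $D_a$ and at all test signals in $U_a$}.
\label{small}
\end{equation}

In view of (\ref{stab}), it remains to show that $g\Lambda\le\nu+CR$. We use
three classical inequalities \cite{DL}. If a real polynomial $p$ of degree at
most $k$ satisfies $|p|\le1$ on $[-1,1]$, then $|p'(u)|\le k^2$ on $[-1,1]$
(Markov), $|p'(u)|\le k/\sqrt{1-u^2}$ for $|u|<1$ (Bernstein), and
$|p(u)|\le(2|u|)^k$ for $|u|\ge1$ (Chebyshev).

For the {\it smooth class}, put $\tau=4r^2C_1g$ and decrease $g_0$ so that
$\tau\le\frac12$. Given $x\in D_a$, choose a subinterval of $D_a$ of length
$\tau$ containing $x$. On it, the Taylor polynomial of $\Delta_a$ at $x$ of
degree $r-1$ is bounded by $C_1E+M\tau^r$. Markov's inequality gives
$|\Delta_a'(x)|\le2r^2(C_1E+M\tau^r)/\tau$. Hence
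$g\Lambda\le E/2+Cg^r$, that is, $g\Lambda\le\nu+2Cg^r$.

For the other two classes we need a sampling inequality, obtained by a
standard damping argument. Let $k\ge1$ and $kg\le\varepsilon/8$. If $p$ has
degree at most $k$ and $|p|\le\delta$ at the test signals in $U_a$, then
\begin{equation}
|p'(x)|\le\frac{3k}{\varepsilon}
\Big(2\delta+(\tfrac34)^k\max_{U_a}|p|\Big),\qquad x\in D_a .
\label{samp}
\end{equation}
Indeed, the polynomial $Q(u)=p(x+\varepsilon u)(1-u^2)^k$ has degree at most
$3k$. Let $m=|Q(u_*)|$ be the maximum of $|Q|$ on $[-1,1]$. If
$|u_*|\ge\frac12$, then $m\le(\frac34)^k\max_{U_a}|p|$. Otherwise there is a
test signal $x+\varepsilon u$ with $|u|\le\frac12$ and
$|u-u_*|\le g/\varepsilon\le1/(8k)$. By Bernstein's inequality $|Q'|\le4km$ on
$[-\frac12,\frac12]$, so $m\le\delta+m/2$ and $m\le2\delta$. In both cases
(\ref{samp}) follows from $\varepsilon|p'(x)|=|Q'(0)|\le3km$.

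For the {\it polynomial class}, take $p=\Delta_a$ and $k=4d$. The interval
$U_a$ is concentric with $D_a$ and less than $\frac76$ times as long. So
(\ref{small}) and Chebyshev's inequality give $\max_{U_a}|p|\le3^dC_1E$. Since
$3\cdot(\frac34)^4<1$, inequality (\ref{samp}) yields
$\Lambda\le36\,d\,C_1E/\varepsilon$. If $gd\le\varepsilon/(72C_1)$, then the
condition $kg\le\varepsilon/8$ holds and $g\Lambda\le E/2$, that is,
$g\Lambda\le\nu$.

For the {\it analytic class}, we use Bernstein's theorem that the Chebyshev
coefficients of a bounded holomorphic function decay geometrically \cite{DL}.
It provides, for every $k$, a polynomial $p$ of degree at most $k$ with
$$
|\Delta_a-p|+|\Delta_a'-p'|\le C_2\,\omega^k\quad\text{on }U_a ,
$$
where $C_2$ and $\omega\in[\frac34,1)$ depend only on $\varepsilon,\rho,B$.
As $|\Delta_a|\le1$ on $U_a$, we have $|p|\le1+C_2$ there. Take
$k=\lfloor\varepsilon/(12C_1g)\rfloor$, which is at least $1$ for small $g_0$,
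and $\delta=C_1E+C_2\omega^k$. Then (\ref{samp}) gives
$g\Lambda\le E/2+C\omega^k$, that is, $g\Lambda\le\nu+2C\omega^k$. This
completes the proof of Theorem 1.

It is natural to ask whether precise equipment would give a {\it faster rate}.
Consider therefore an arbitrary deterministic calibration procedure, which may
apply exactly known inputs from $I^+$. It may choose each input, the length of
each run, and any of the three nominal partition points in each cycle, on the
basis of the digits seen so far. Afterwards an unknown $x\in I$ is converted by
one normal run of $L$ cycles, and the result is any function of all the
recorded digits. The worst-case error is taken over the class of converters,
the allowed partition points and $x$.

\medskip\noindent
{\bf Theorem 2.} {\it There are positive constants $c,C$, depending only on the
class, such that every procedure of this kind has worst-case error at least
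$c\,s^{-L}$. If it uses at most $N\ge1$ calibration runs, the error is also at
least
$$
cN^{-r}\ \ \text{(smooth class)},\qquad \exp(-CN)\ \ \text{(analytic class)}.
$$
If it uses at most $P$ calibration cycles in total, with $P$ large, the error
is at least
$$
c\,(\log P/P)^{r}\ \ \text{(smooth class)},\qquad
\exp(-C\sqrt P)\ \ \text{(analytic class)}.
$$}

For the first bound, take the converter (\ref{linear}) with $\lambda=s$ and
the inputs $\frac12$ and $\frac12+\varepsilon s^{-L}$. As long as their digits
agree, the two orbits stay less than $\varepsilon$ apart during the $L$ cycles.
Use nominal partition points for the first orbit, and displace them by the
difference of the orbits for the second. The two itineraries then coincide, so
one of the inputs is decoded with error at least $\varepsilon s^{-L}/2$.

For the remaining bounds we follow the usual method of optimal recovery and
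hide a perturbation between the calibration inputs. Here the perturbation is a
change of coordinates. Let $G^*$ be a converter (\ref{linear}) with
$\lambda>s$, and apply the procedure to it with all partition points at their
nominal values. Let $\ell\ge0$ and $N\ge1$ be integers such that at most $N$
runs last longer than $\ell$ cycles. Call the inputs of these runs
$z_1,\dots,z_n$. We construct a function $\varphi$ which vanishes at all $z_j$
and satisfies $|\varphi|\le S^{-\ell}$.

In the smooth class, assume $S^\ell\le N^r$. The interval $[\frac14,\frac34]$
contains an open interval of length $1/(4N)$ free of the $z_j$. Let $x_*$ be
its midpoint, and put
$$
\varphi(x)=N^{-r}\psi\big(4N(x-x_*)\big),
$$
where $\psi$ is a fixed $C^\infty$ function supported in $(-\frac12,\frac12)$
with $0\le\psi\le\psi(0)=1$. The first $r$ derivatives of $\varphi$ are
bounded independently of $N$, and $\varphi(x_*)=N^{-r}$.

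In the analytic class, fix a large number $Z$ depending on $\rho$ and put
$$
\varphi(x)=S^{-\ell}Z^{-n}\prod_{j=1}^n(x-z_j).
$$
Then $|\varphi|\le S^{-\ell}$ in the complex disc $|x|\le Z-2$. By Chebyshev's
theorem, a monic polynomial of degree $n$ reaches the modulus $8^{-n}$ on any
interval of length $\frac12$ \cite{DL}. Hence
$|\varphi(x_*)|\ge S^{-\ell}(8Z)^{-N}$ at some $x_*\in[\frac14,\frac34]$.

In both cases, let $h(x)=x+\kappa\varphi(x)$ and
$$
\tilde G_a=h\circ G_a^*\circ h^{-1},
$$
where $G_a^*$ is continued linearly. For small $\kappa>0$, the map $h$ is
increasing and invertible on the region involved. Moreover
$\tilde G_a-G_a^*=O(\kappa)$ uniformly in $N$, $\ell$ and the $z_j$. In the
smooth class this holds in the $C^r$ norm, by the chain rule. In the analytic
class it holds on the complex $\rho$-neighborhood of $W_a$, and Cauchy's
estimates extend it to the first two derivatives on $W_a$. The converter $G^*$
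satisfies all the inequalities defining its class strictly. We can thus fix
$\kappa<\varepsilon/2$, depending only on the class, so that $\tilde G$ belongs
to the class as well.

The converter $\tilde G$ can reproduce the entire calibration record of $G^*$.
Let $x_k$, $a_k$ and $\theta_k$ be the states, digits and partition points of a
run of $G^*$. If the run is longer than $\ell$ cycles, then $h(x_1)=x_1$. With
the allowed partition points $h(\theta_k)$, the converter $\tilde G$ passes
through the states $h(x_k)$ and gives the same digits. If the run has at most
$\ell$ cycles, set $\tilde x_1=h^{-1}(x_1)$ and
$\tilde x_{k+1}=G^*_{a_k}(\tilde x_k)$. Then
$|\tilde x_1-x_1|\le\kappa S^{-\ell}$, and so
$|h(\tilde x_k)-x_k|\le2\kappa<\varepsilon$ for $k\le\ell$. With the allowed
partition points $\theta_k+h(\tilde x_k)-x_k$, the converter $\tilde G$ passes
through $h(\tilde x_k)$ and again gives the same digits. By induction, the
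procedure makes identical choices for the two converters.

Finally, the input $x_*$ of $G^*$ and the input $h(x_*)\in I$ of $\tilde G$
give the same itinerary, if the partition points are $\frac12$ and
$h(\frac12)$, respectively. One of these inputs is therefore decoded with error
at least $\kappa|\varphi(x_*)|/2$. The choice $\ell=0$ gives the bounds in
terms of $N$. With $P$ cycles we may take $N=\lceil P/\ell\rceil$. In the
smooth class we choose $\ell=\lfloor\log_SP\rfloor$, for which
$S^\ell\le P\le N^r$ when $P$ is large. In the analytic class we choose
$\ell=\lceil\sqrt P\rceil$. This proves Theorem 2.

The two theorems match when $\sigma=0$ and $g=O(1/N)$. Our scheme uses $4N$
runs, so its error $O(N^{-r}+s^{-L})$ in the smooth class is optimal up to a
constant factor. In the analytic class it is optimal up to this factor and the
constant in $\exp(-cN)$. The scheme uses $P=4NL$ cycles. Choosing
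$L=\lceil r\log_sN\rceil$ in the smooth class and $L=N$ in the analytic class,
we attain the bounds in terms of $P$ in the same sense. In the polynomial
class, $O(d)$ test signals serve for every $L$, so the error decays
exponentially in the total number of cycles, calibration included. For linear
amplifiers such exponential accuracy was the main result of \cite{DY,Ward}.
Theorem 1 extends it to every polynomial degree, and needs no exact reflection
of the signal.

We conclude that a chaotic converter can be made precise in the presence of
all four imperfections {\bf (i)}--{\bf (iv)}, and that exact reference signals
would not improve the rate of its calibration. The dependence on the accuracy
of the shifts in \cite{KZFG} is gone: the only analog limitation left in
(\ref{main}) is the departure $\sigma$ of two passive dividers from linearity.
The result has limits. The slope must exceed $\sqrt2$ and stay below $2$ on
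average. The branches are assumed constant in time and free of noise, and each
test signal must be held for its four runs. The constants in our proof are
large and have not been optimized. We have also not studied the cost of
solving (\ref{fit}), which is needed once for each converter.

The complete procedure consists of the following steps:

\begin{enumerate}
\item Convert each test signal twice, with the first partition point moved up
and down.
\item Convert the outputs of the two dividers for the same test signal.
\item Find a map $H$ and ratios $\hat\alpha_0,\hat\alpha_1$ which satisfy
(\ref{fit}).
\item Convert each signal to be measured by one run of $L$ cycles, and decode
its itinerary by Eq.~(\ref{decode}).
\end{enumerate}

\end{document}
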